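\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hvol}{h_{\mathrm{vol}}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\title[Systole and entropy via the Green function]{Systole and entropy in a fixed conformal class via the Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}

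\begin{document}

\begin{abstract}
We give a short proof of a theorem of Barthelm\'e and Erchenko: on a closed surface of negative Euler characteristic, non-positively curved metrics of given area and conformal class have systole bounded below and topological entropy bounded above. Both bounds come from the Green representation of the conformal factor and one application of Jensen's inequality. The argument gives explicit constants. It also applies when the positive part of the curvature is bounded and does not concentrate, which answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

Prescribing the area of a closed surface $M$ of negative Euler characteristic leaves a lot of freedom to its geometry and to the dynamics of its geodesic flow. Among negatively curved metrics of given area, the topological entropy can be arbitrarily large \cite{EK}. Among metrics of given area in one conformal class, the systole can be arbitrarily small, since almost all of the area can be placed in one disk.

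Barthelm\'e and Erchenko conjectured in \cite{BE1}, and proved in \cite{BE2}, that neither degeneration occurs when the sign of the curvature and the conformal class are both prescribed. The purpose of this article is to give a simpler proof of their theorem. For a hyperbolic metric $\sigma$, we write $[\sigma]^{\leq}_A$ for the set of smooth metrics conformal to $\sigma$ that have area $A$ and non-positive curvature.

\begin{thmintro}[Theorem~\ref{thm:main} and Corollary~\ref{cor:entropy}]\label{intro:main}
Let $(M,\sigma)$ be a closed hyperbolic surface and let $A>0$. There is a constant $\lambda=\lambda(\sigma,A)>0$ such that every $g\in[\sigma]^{\leq}_A$ satisfies
\[
\sys(g)\geq\lambda\,\sys(\sigma)\qquad\text{and}\qquad \htop(g)\leq 1/\lambda .
\]
\end{thmintro}

The idea is the following. If $g=e^{2u}\sigma$ is non-positively curved, then $u$ is a constant $c$ minus the potential of a positive measure, whose mass is fixed by the Gauss--Bonnet theorem. The potential is non-negative, so the area bounds $c$ from below. Its kernel has only a logarithmic singularity, which is integrable in dimension one, so the potential cannot be large on average along a path that crosses a hyperbolic disk of definite radius. By Jensen's inequality, every such path has definite $g$-length. This gives both bounds.

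In \cite[Section~3]{BE2}, the theorem is extended to metrics without focal points whose total positive curvature is at most $2\pi-\eps$. Question~1.1 of that paper asks whether it is enough to exclude concentration of the positive curvature. A second application of Jensen's inequality shows that it is.

\begin{thmintro}[Theorem~\ref{thm:general} and Corollary~\ref{cor:general}]\label{intro:general}
Fix $\sigma$ and $A,C,\eps,\eta>0$. Consider the metrics of area $A$ conformal to $\sigma$, possibly with conical singularities, whose positive curvature has mass at most $C$ in total and at most $2\pi-\eps$ in each $\sigma$-ball of radius $\eta$. Their systoles have a positive lower bound and their volume entropies have a finite upper bound.
\end{thmintro}

The constants in \cite{BE2} are explicit. Ours involve one number attached to the Green function of $\sigma$, and a separate argument, not needed for Theorems~\ref{intro:main} and~\ref{intro:general}, makes them explicit as well.

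\begin{thmintro}[Theorem~\ref{thm:explicit}]\label{intro:explicit}
If $M$ is orientable and $n=|\chi(M)|$, then Theorem~\ref{intro:main} holds with
\[
\lambda=\sqrt{\frac{A}{(2\pi n)^3}}\;\exp\left(-\frac{\pi^2n(2n+3)}{\sys(\sigma)}\right).
\]
\end{thmintro}

\subsection{Earlier work and Reshetnyak's potentials}

The proof in \cite{BE2} adapts an argument of Rafi \cite{Rafi}. It grows a neighborhood of a shortest $g$-geodesic, follows the changes in its topology, bounds the moduli of the annuli that appear, and controls the complementary disks by an isoperimetric inequality. The entropy bound then comes from Sabourau's inequality between systole and entropy \cite{Sabourau}. Our proof of Theorem~\ref{intro:main} uses none of these steps and never considers a $g$-geodesic. It quotes two standard results: the existence of the Green function with its logarithmic singularity, and Manning's equality of topological and volume entropy.

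The closest antecedent of our argument is \cite[Section~2]{BE1}. There the inequality $\Delta u\geq-1$ is combined with Jensen's inequality to bound from below the $g$-lengths of hyperbolic circles and of closed $\sigma$-geodesics. To reach arbitrary curves, we project both the curve and the curvature measure to a line by a distance function. This device is borrowed from the proof of Beurling's projection theorem (see \cite[Chapter~3]{Ahlfors}).

Writing a conformal factor as the potential of the curvature is the basis of Reshetnyak's theory \cite{Reshetnyak,Fillastre}, developed on closed surfaces by Troyanov \cite{Troyanov}. Local estimates for lengths belong to that theory, and we claim no novelty for the tools. H\"older-type length comparisons for singular conformal metrics appear in \cite[Section~4]{DGGZ}. Chen and Li \cite{CL} prove a global version of Reshetnyak's convergence theorem, for metrics of diameter one, by a blow-up analysis. We need no convergence theorem. A route through Reshetnyak's theorem is discussed and set aside in \cite[Section~1.1]{BE2}, because it gives no control on the scale of the metrics. Here that control is the inequality $u\leq c$.

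\subsection{Organization of the paper}
Section~\ref{sec:distance} contains the whole proof of Theorem~\ref{intro:main}. Positive curvature is allowed in Section~\ref{sec:extension}, and the constants are computed in Section~\ref{sec:explicit}. We end with a question in Section~\ref{sec:questions}.

\section{A lower bound on distances}\label{sec:distance}

Let $(M,\sigma)$ be a closed connected surface of curvature $-1$. We write $d$ for its distance, $\Delta=\operatorname{div}\operatorname{grad}$ for its Laplacian, and
\[
V=2\pi|\chi(M)|,\qquad s=\sys(\sigma)
\]
for its area and systole. For any metric $g$, the systole is the infimum of the lengths $l_g$ of non-contractible closed curves, and the volume entropy $\hvol(g)$ is the exponential growth rate of the area of balls in the universal cover $\widetilde M$. We denote by $\tilde d$ and $\tilde d_g$ the distances of $\sigma$ and $g$ on $\widetilde M$.

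We use the kernel
\[
k(t)=\frac1{2\pi}\ln\coth\frac{|t|}2=\frac1\pi\sum_{j\text{ odd}}\frac{e^{-j|t|}}{j},\qquad t\in\R .
\]
It is positive and decreasing in $|t|$, and integrating the series gives $\int_\R k=\pi/4$.

Let $G_0$ be the Green function of $\sigma$ (see \cite[Theorem~4.13]{Aubin} and its proof). It is symmetric, smooth off the diagonal, and satisfies
\[
-\Delta G_0(\cdot,y)=\delta_y-\frac1V,\qquad \int_MG_0(\cdot,y)\,dA_\sigma=0 .
\]
Moreover, $G_0(x,y)+\frac1{2\pi}\ln d(x,y)$ is bounded, and hence so is $G_0(x,y)-k(d(x,y))$.

\begin{definition}
Set $G(x,y)=G_0(x,y)-\min_{z}G_0(z,y)$. We denote by $B=B(\sigma)$ the smallest non-negative constant such that, for all $x\neq y$,
\begin{equation}\label{eq:green}
0\leq G(x,y)\leq B+k(d(x,y)).
\end{equation}
\end{definition}

The curvature measure of $g=e^{2u}\sigma$ is $\omega=K_g\,dA_g=-(1+\Delta u)\,dA_\sigma$. Its total mass is $-V$. Since $G_0$ has mean zero, Green's formula says that $u-\int G_0(\cdot,y)\,d\omega(y)$ is constant. Replacing $G_0$ by $G$ only changes the constant, so there is $c\in\R$ such that
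\begin{equation}\label{eq:rep}
u(x)=c+\int_MG(x,y)\,d\omega(y).
\end{equation}

All of our geometric conclusions come from the following lemma.

\begin{lemma}\label{lem:main}
Let $g=e^{2u}\sigma$. Suppose that $u\geq c-\int_M G(\cdot,y)\,d\mu(y)$, where $c\in\R$ and $\mu$ is a positive measure of mass at most $m$. If $0<\lambda\leq\exp\left(c-m\left(B+\frac{\pi}{2s}\right)\right)$, then
\begin{equation}\label{eq:conclusion}
\sys(g)\geq\lambda s,\qquad \tilde d_g\geq\lambda\left(\tilde d-\frac s2\right),\qquad \hvol(g)\leq\frac1\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Let $r=s/2$, the injectivity radius of $\sigma$. We claim that a piecewise smooth path $\gamma$ whose endpoints are at $\sigma$-distance $r$ has $g$-length at least $\lambda r$.

Let $\rho$ be the $\sigma$-distance to the initial point of $\gamma$. Since $d(x,y)\geq|\rho(x)-\rho(y)|$, Equation~\eqref{eq:green} gives $u\geq\phi\circ\rho$, where
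\[
\phi(t)=c-mB-\int_Mk\bigl(t-\rho(y)\bigr)\,d\mu(y).
\]
By Fubini's theorem and $\int_\R k=\pi/4$, the mean of $\phi$ over $[0,r]$ is at least $c-mB-\frac{\pi m}{4r}\geq\ln\lambda$. The function $\rho$ is $1$-Lipschitz and goes from $0$ to $r$ along $\gamma$. Changing variables and applying Jensen's inequality, we get
\[
l_g(\gamma)\geq\int e^{\phi(\rho\circ\gamma)}\,|(\rho\circ\gamma)'|\geq\int_0^re^{\phi(t)}\,dt\geq r\exp\left(\frac1r\int_0^r\phi(t)\,dt\right)\geq\lambda r .
\]
This proves the claim.

A non-contractible loop cannot stay in the open $\sigma$-ball of radius $r$ around its base point, because this ball is a disk. So the loop splits into two paths as in the claim, and $\sys(g)\geq2\lambda r=\lambda s$.

The claim also holds in $\widetilde M$, since points at distance $r$ project to points at distance $r$. Given a path from $x$ to $y$ in $\widetilde M$, cut it each time it first reaches $\sigma$-distance $r$ from the previous cut, starting at $x$. If there are $N$ complete pieces, then $\tilde d(x,y)\leq(N+1)r$ and the $g$-length is at least $N\lambda r$. Hence $\tilde d_g\geq\lambda(\tilde d-r)$.

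Consequently, the $g$-ball of radius $R$ around a point of $\widetilde M$ lies in the hyperbolic ball of radius $R/\lambda+r$. The latter meets $O(e^{R/\lambda})$ translates of a compact fundamental domain, all of the same $g$-area. Thus $\hvol(g)\leq1/\lambda$.
\end{proof}

\begin{theorem}\label{thm:main}
Every $g\in[\sigma]^{\leq}_A$ satisfies \eqref{eq:conclusion} with
\begin{equation}\label{eq:lambda}
\lambda=\sqrt{\frac AV}\,\exp\left(-V\left(B+\frac\pi{2s}\right)\right).
\end{equation}
\end{theorem}

Manning \cite[Theorem~2]{Manning} proved that $\htop(g)=\hvol(g)$ for every closed manifold of non-positive curvature. The entropy bound of Theorem~\ref{intro:main} follows.

\begin{corollary}\label{cor:entropy}
Every $g\in[\sigma]^{\leq}_A$ satisfies $\htop(g)\leq1/\lambda$, with $\lambda$ given by \eqref{eq:lambda}.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The measure $\mu=-\omega$ is positive and has mass $V$. Since $G\geq0$, Equation~\eqref{eq:rep} gives $u\leq c$, so $A=\int_Me^{2u}\,dA_\sigma\leq e^{2c}V$. Therefore $e^c\geq\sqrt{A/V}$, and Lemma~\ref{lem:main} applies with $m=V$.
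\end{proof}

\begin{remark}
Let $\alpha$ be a non-contractible closed curve and $\alpha_\sigma$ its $\sigma$-geodesic representative. Applying the second inequality of \eqref{eq:conclusion} to lifts of high powers of $\alpha$ gives $l_g(\alpha)\geq\lambda\,l_\sigma(\alpha_\sigma)$. So the lower bound in the thick-thin comparison \cite[Theorem~5.1]{BE2} holds for all closed curves, simple or not, and not only in the thick part.
\end{remark}

\section{Extension to metrics with some positive curvature}\label{sec:extension}

In this section $g=e^{2u}\sigma$ may have conical singularities. This means that $u$ is smooth outside a finite set, that $u-\beta\ln|z|$ is bounded for some $\beta>-1$ in a conformal coordinate $z$ centered at each point of this set, and that the distribution $\omega=-(1+\Delta u)\,dA_\sigma$ is a finite signed measure. We write $\omega=\omega^+-\omega^-$ for its Jordan decomposition, and $D(x,\eta)$ for the open $\sigma$-ball of center $x$ and radius $\eta$.

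Equation~\eqref{eq:rep} still holds away from the cone points. Indeed, $u-\int G(\cdot,y)\,d\omega(y)$ is a harmonic distribution on $M$, hence constant, and it is continuous away from these points. A finite set contributes nothing to the length of a path, so Lemma~\ref{lem:main} and its proof apply unchanged.

The upper bounds on $\eps$ and $\eta$ below are no restriction, as decreasing either number weakens the hypothesis.

\begin{theorem}\label{thm:general}
Let $A,C>0$, $0<\eps\leq\pi$ and $0<\eta\leq1$. Let $g$ be a metric of area $A$ conformal to $\sigma$, possibly with conical singularities, such that
\begin{equation}\label{eq:hyp}
\omega^+(M)\leq C\qquad\text{and}\qquad\omega^+(D(x,\eta))\leq2\pi-\eps\quad\text{for all }x\in M .
\end{equation}
Then \eqref{eq:conclusion} holds with
\[
\lambda=\sqrt{\frac AJ}\,\exp\left(-(V+C)\left(B+\frac\pi{2s}\right)\right),\qquad
J=e^{2C(B+k(\eta))}\left(V+\frac{36\pi C}\eps\right).
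\]
\end{theorem}

We only need a substitute for the inequality $u\leq c$. It is provided by the classical exponential estimate of Reshetnyak and of Brezis and Merle \cite{BM}, whose proof we include in the form that we need.

\begin{lemma}\label{lem:exp}
Under the assumption \eqref{eq:hyp},
\[
\int_M\exp\left(2\int_MG(x,y)\,d\omega^+(y)\right)dA_\sigma(x)\leq J .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:green}, the inner integral is at most $C(B+k(\eta))+P(x)$, where
\[
P(x)=\int_{D(x,\eta)}k(d(x,y))\,d\omega^+(y).
\]
Let $a=2\pi-\eps\geq\pi$. The measure $\omega^+/a$ has mass at most $1$ on $D(x,\eta)$. Jensen's inequality, with the missing mass placed at the value $0$, gives
\[
e^{2P(x)}\leq1+\frac1a\int_{D(x,\eta)}e^{2ak(d(x,y))}\,d\omega^+(y).
\]
For $0<t\leq1$ we have $\coth(t/2)\leq3/t$, so $e^{2ak(t)}\leq9\,t^{\eps/\pi-2}$. Also, $\sigma$-circles of radius $t$ have length at most $2\pi\sinh t\leq4\pi t$. Integrating in $x$ first, we obtain
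\[
\int_Me^{2P}\,dA_\sigma\leq V+\frac Ca\int_0^136\pi\,t^{\eps/\pi-1}\,dt\leq V+\frac{36\pi C}{\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $G\geq0$, Equation~\eqref{eq:rep} gives
\[
c-\int_MG(\cdot,y)\,d\omega^-(y)\leq u\leq c+\int_MG(\cdot,y)\,d\omega^+(y).
\]
By the right inequality and Lemma~\ref{lem:exp}, we have $A\leq e^{2c}J$. By the left one, Lemma~\ref{lem:main} applies to $\mu=\omega^-$, whose mass is $V+\omega^+(M)\leq V+C$.
\end{proof}

In \cite[Question~1.1]{BE2}, the radius $\eta(x)$ may depend on the point $x$, though not on the metric. A Lebesgue number of the cover of $M$ by the balls $D(x,\eta(x))$ reduces this to \eqref{eq:hyp}. So Theorem~\ref{thm:general} answers that question positively.

Freire and Ma\~n\'e \cite{FM} proved that $\htop=\hvol$ for smooth closed manifolds without conjugate points, a class that contains those without focal points. Taking $C=2\pi$ and $\eta=1$, we obtain the following statement, which contains \cite[Theorem~3.1 and Corollary~3.4]{BE2}.

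\begin{corollary}\label{cor:general}
For all $A,\eps>0$, there is $\lambda=\lambda(\sigma,A,\eps)>0$ with the following property. If $g$ is a smooth metric of area $A$ conformal to $\sigma$ and $\int_MK_g^+\,dA_g\leq2\pi-\eps$, then $\sys(g)\geq\lambda s$. If, in addition, $g$ has no conjugate points, then $\htop(g)\leq1/\lambda$.
\end{corollary}

\section{Explicit constants}\label{sec:explicit}

The only quantity above that is not explicit is $B$. To estimate it we assume, as in \cite{BE2}, that $M$ is orientable. Otherwise, one can apply the results to the orientation cover, which has the same entropy and at most twice the systole. We write $n=|\chi(M)|\geq2$.

The modulus of a flat cylinder is its height divided by its circumference. Let $E$ be the supremum of the moduli of the annuli embedded in $M$ with non-contractible core. Such an annulus lifts to the cover of $M$ associated with its core $\alpha$, and this cover has modulus $\pi/l_\sigma(\alpha_\sigma)$. Hence $E\leq\pi/s$.

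\begin{theorem}\label{thm:explicit}
We have $B\leq(n+1)E+(\ln V)/V$. In particular, the constant \eqref{eq:lambda} satisfies
\[
\lambda\geq\sqrt{\frac A{V^3}}\,\exp\left(-(n+1)VE-\frac{\pi V}{2s}\right)\geq\sqrt{\frac A{V^3}}\,\exp\left(-\frac{\pi^2n(2n+3)}s\right).
\]
\end{theorem}

The proof uses the classical decomposition of $M$ into flat cylinders along the critical levels of a harmonic function with two poles (see, for instance, \cite{GW}). Bounding each modulus by $E$ is the idea of \cite{BE2}, applied here to a function that does not depend on $g$.

\begin{lemma}\label{lem:dipole}
Let $p\neq q$ and $f=G_0(\cdot,p)-G_0(\cdot,q)$. For all $x,y\in M\setminus\{p,q\}$,
\[
f(x)-f(y)\leq(n+1)E+k(d(x,p))+k(d(y,q)).
\]
\end{lemma}

\begin{proof}
The function $f$ is harmonic on $M\setminus\{p,q\}$ and tends to $+\infty$ at $p$ and to $-\infty$ at $q$. The flux of its gradient through each regular level is $1$. The meromorphic form $\partial f$ has two simple poles, hence $n+2$ zeros counted with multiplicity. Let $t_1<\dots<t_N$ be the critical values of $f$, so that $1\leq N\leq n+2$.

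Let $f^*$ be the multivalued conjugate of $f$, and let $I$ be an open interval without critical values. Then $f+if^*$ identifies each component of $f^{-1}(I)$ conformally with a cylinder $I\times\R/\tau\mathbb Z$, where $\tau\in(0,1]$ is the flux through that component.

For $I=(t_N,\infty)$ there is only one component, since high levels are circles around $p$. So $w=\exp(-2\pi(f-t_N+if^*))$ maps $\{f>t_N\}\cup\{p\}$ biholomorphically onto the unit disk, with $w(p)=0$. The Schwarz--Pick lemma, applied to the inverse of $w$, gives $d(x,p)\leq2\artanh|w(x)|$. This is the first of the inequalities
\begin{equation}\label{eq:ends}
f(x)-t_N\leq k(d(x,p)),\qquad t_1-f(y)\leq k(d(y,q)).
\end{equation}
It is trivial where $f\leq t_N$, and the second one follows by exchanging $p$ and $q$.

Now let $t\in(t_1,t_N)$ be a regular value and let $\Gamma$ be a component of $\{f=t\}$. We show that $\Gamma$ is not contractible. By the maximum principle, the sets $U_+=\{f>t\}\cup\{p\}$ and $U_-=\{f<t\}\cup\{q\}$ are connected. If $\Gamma$ bounded a disk, they would lie on opposite sides of $\Gamma$, so the open disk would be one of them, say $U_+$. Then $f-t$ would be the Green function of this disk, equal to $-\frac1{2\pi}\ln|w|$ for a Riemann map $w$. Such a function has no critical point, contradicting $t<t_N$. The case of $U_-$ contradicts $t>t_1$ in the same way.

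Thus each component of $\{t_j<f<t_{j+1}\}$ is an annulus with non-contractible core and modulus at least $t_{j+1}-t_j$. It follows that $t_N-t_1\leq(n+1)E$. Adding this to the two inequalities \eqref{eq:ends} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
For $t>0$, we have $2\pi k(t)=\arsinh(1/\sinh t)\leq1/\sinh t$. Let $R=\arsinh n$. Using polar coordinates in $D(q,R)$, and $n\geq2$ for the last step, we get
\[
\int_Mk(d(y,q))\,dA_\sigma(y)\leq\int_0^R2\pi k(t)\sinh t\,dt+Vk(R)\leq R+1\leq\ln V .
\]
Since $f$ has mean zero, averaging Lemma~\ref{lem:dipole} over $y$ yields
\[
G_0(x,p)-G_0(x,q)\leq(n+1)E+\frac{\ln V}V+k(d(x,p)).
\]
This is also true if $q=p$. Given $x\neq p$, choose for $q$ a minimum point of $G_0(\cdot,x)$. By the symmetry of $G_0$, the left-hand side is then $G(p,x)$, which proves the bound on $B$. The bounds on $\lambda$ follow from \eqref{eq:lambda}, $E\leq\pi/s$ and $V=2\pi n$.
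\end{proof}

\begin{remark}
Our formula differs from that of \cite[Theorem~2.4]{BE2}, and it is the better one when $\sigma$ has a sufficiently short geodesic. Indeed, fix $M$ and let $s\to0$, so that $Es\to\pi$ \cite{Maskit}. The lower bound for the systole given there is $\sqrt A\exp\bigl(-(n+3+o(1))VE\bigr)$, while Theorem~\ref{thm:explicit} gives $\sqrt A\exp\bigl(-(n+\frac32+o(1))VE\bigr)$.
\end{remark}

\section{Further questions}\label{sec:questions}

By \eqref{eq:rep}, a metric in $[\sigma]^{\leq}_A$ is determined by the positive measure $-\omega$ of mass $V$. The extreme points of the set of all positive measures of this mass are the point masses, which correspond to flat metrics with a single cone point. Lemma~\ref{lem:main} treats all these measures alike and does not identify the worst one.

\begin{question}
Is the supremum of $\htop$ over $[\sigma]^{\leq}_A$ equal to the supremum of $\hvol$ over the flat metrics of area $A$, conformal to $\sigma$, that have exactly one cone point?
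\end{question}

\end{document}
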